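\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\PP}{\mathcal P}
\newcommand{\ot}{\otimes}
\newcommand{\del}{\partial}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\coef}{Coef}
\DeclareMathOperator{\chr}{char}

\title[Differential derivations and logarithmic frames]
{Invariant differential derivations\\ via logarithmic frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hanson and Shepler found a Saito criterion for the differential derivations
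invariant under a finite linear group over any field. They used it to produce
bases for reflection groups with maximal transvection root spaces. We give
short, self-contained proofs of both theorems. The pointwise stabilizer of a
hyperplane fixes a frame whose dual frame has simple poles, so one need only
decide when these poles cancel. A single equation settles the question and
also explains the exception in characteristic $2$.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Solomon \cite{Solomon}, the invariant differential forms of a
complex reflection group make up an exterior algebra over the invariant
polynomials. Transvections spoil this picture in positive characteristic
\cite{Hartmann}. Hartmann and Shepler \cite{HartmannShepler} restored it, with
a twisted product, for a class of groups that includes $\GL_n(\FF_q)$.

Forms with values in vector fields, or \emph{differential derivations}, were
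studied for complex reflection groups by Reiner and Shepler
\cite{ReinerShepler}. Hanson and Shepler \cite{HS} took up the subject over an
arbitrary field $\FF$, and their results have since been applied by Elmer
\cite{Elmer}. We reprove the two main theorems of \cite{HS}. Throughout,
$V=\FF^n$ and $S=S(V^*)$, with fraction field $\F(S)$, and $\doteq$ means
equality up to a nonzero scalar.

\begin{theorem}[{\cite[Theorem 1.1]{HS}}]\label{Saito}
Let $G\subset\GL(V)$ be any finite group, let $0\le k\le n$, and let $\B$
consist of $n\binom nk$ homogeneous elements of $(S\ot\wedge^kV^*\ot V)^G$.
Each of these conditions implies the other two:
\begin{enumerate}
\item[a)] $\B$ is a basis of $(S\ot\wedge^kV^*\ot V)^G$ over $S^G$.
\item[b)] $\det\coef(\B)\doteq
Q^{\binom{n-1}{k}}\,Q_{\det}^{(n-1)\binom{n-1}{k-1}}\,Q_k$.
\item[c)] $\B$ is linearly independent over $\F(S)$ and
\[
\sum_{\eta\in\B}\deg\eta=\sum_{H\in\A}
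\Big(\tbinom{n-1}{k}+(e_H-1)(n-1)\tbinom{n-1}{k-1}+e_Ha_{H,k}\Big).
\]
\end{enumerate}
Conditions a) and b) remain equivalent without homogeneity.
\end{theorem}

\noindent
Here $\A$ is the set of reflecting hyperplanes of $G$. The remaining
quantities depend on their pointwise stabilizers and are defined in
Section~\ref{background}.

\begin{theorem}[{\cite[Theorem 1.2]{HS}}]\label{Structure}
Let $G\subset\GL(V)$ be a finite reflection group in which every transvection
root space is maximal. Assume that $\chr\FF\ne2$ or, more generally, that no
pointwise stabilizer of a hyperplane consists of just the identity and one
transvection. If $\theta_1,\dots,\theta_n$ is an $S^G$-basis of $(S\ot V)^G$
with dual $1$-forms $\omega_1,\dots,\omega_n$, then for each $r$ in
$[n]=\{1,\dots,n\}$ the set
\[
\{d\theta_E\}\ \cup\
\{\omega_I^{\curlywedge}\,\theta_j: I\subset[n],\ j\in[n]\}
\setminus\{\omega_r\theta_r\}
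\]
is an $S^G$-basis of $(S\ot\wedge V^*\ot V)^G$.
\end{theorem}

\noindent
The element $d\theta_E$ is the identity map of $V$. The dual $1$-forms and
their twisted products $\omega_I^\curlywedge$ are recalled in
Section~\ref{maximal}. The case of characteristic $2$ allowed here appears in
\cite[Theorem 7.1]{HS}.

The proof in \cite{HS}, the only earlier one we know, rests on an appendix that
follows the action of transvections on each monomial coordinate. It yields six
divisibility statements, the last of which splits into four cases. That proof
also calls on the Jacobian criterion of Broer and Chuai \cite{BroerChuai} and,
for the second theorem, on Dickson's classification of the finite subgroups of
$\mathrm{SL}_2$. We need none of these. We use coordinates in an
\emph{invariant} frame, where invariance is automatic and only poles have to be
examined. The smallest case already shows the mechanism.

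\begin{example}
Let $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ generate $G$,
with $\chr\FF=p>0$. The derivations $\theta_1=\del_1$ and
$\theta_2=x_1\del_1+x_2\del_2$ are invariant, and hence so is the dual basis
$\alpha_1=dx_1-x_1\,dx_2/x_2$, $\alpha_2=dx_2/x_2$. The polar parts of
$\alpha_2\theta_1$, $\alpha_1\theta_1$, $\alpha_2\theta_2$, $\alpha_1\theta_2$
are $(dx_2/x_2)\,\del_1$ times
\[
1,\qquad -x_1,\qquad x_1,\qquad -x_1^2 ,
\]
respectively. On the line $x_2=0$, the invariant polynomials restrict to
$\FF[x_1^p]$. For $p>2$, there is just one relation over this ring among the
four polar parts, and it gives $d\theta_E=\alpha_1\theta_1+\alpha_2\theta_2$.
For $p=2$, there is a second relation, between $1$ and $x_1^2$.
\end{example}

Several ingredients are borrowed. The basis in
Proposition~\ref{OneHyperplane} is essentially that of
\cite[Proposition 3.8]{HS}, including its extra element in characteristic $2$,
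and its $1$-forms come from \cite[Remark 13]{HartmannShepler}. What is new is
the proof that it spans. The logarithmic point of view is Saito's
\cite{KSaito}. The reduction to pointwise stabilizers is due to Broer and Chuai
\cite{BroerChuai}, and our proof of it adapts a device familiar from the Galois
theory of rings \cite{CHR}. The use of Cramer's rule goes back to
\cite{Solomon}, and the orbit count in Lemma~\ref{OneOrbit} is Gleason's
\cite{Gleason}.

\subsection*{Outline}
Section~\ref{background} fixes notation. In Section~\ref{criterion}, we treat
a group fixing one hyperplane and deduce Theorem~\ref{Saito}.
Section~\ref{maximal} derives Theorem~\ref{Structure} from it.

\section{Background and Notation}\label{background}

Fix a finite group $G\subset\GL(V)$ and an integer $0\le k\le n$, and put
\[
M=\wedge^kV^*\ot V,\qquad m=\dim M=n\tbinom nk .
\]

\subsection*{Reflecting hyperplanes}
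For a hyperplane $H=\ker\ell_H$, let $G_H$ be the subgroup of $G$ fixing $H$
pointwise, and let $\A$ be the set of those $H$ with $G_H\neq1$. A nonidentity
element of $G_H$ is a \emph{reflection}. It has the form
$v\mapsto v+\ell_H(v)u$ for a \emph{root vector} $u$. If $u\in H$, it is a
\emph{transvection}, with determinant $1$ and order $\chr\FF$. Otherwise it is
diagonalizable, with determinant different from $1$. We attach three integers
to each $H\in\A$:
\begin{itemize}
\item $e_H$ is the order of the cyclic group $\det(G_H)$, which is the largest
order of a diagonalizable element of $G_H$.
\item $b_H$ is the dimension of the \emph{transvection root space}, the span of
the root vectors of the transvections in $G_H$. This space is \emph{maximal} if
it equals $H$.
\item $\delta_H=1$ if $G_H$ consists of the identity and one transvection, and
$\delta_H=0$ otherwise.
\end{itemize}
Note that $\delta_H=1$ forces $\chr\FF=2$ and $b_H=e_H=1$.

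\subsection*{Arrangement polynomials}
With $\binom ij=0$ unless $0\le j\le i$, set
\[
a_{H,k}=(n-\delta_H)\Big(\tbinom{n-1}{k}-\tbinom{n-1-b_H}{k}\Big)
+\tbinom{n-1}{k-1}-\tbinom{n-1-b_H}{k-1},
\]
\[
Q=\prod_{H\in\A}\ell_H,\qquad Q_{\det}=\prod_{H\in\A}\ell_H^{\,e_H-1},\qquad
Q_k=\prod_{H\in\A}\ell_H^{\,e_Ha_{H,k}} .
\]
Let $\mu_H$ be the summand on the right in Theorem~\ref{Saito}c), so that the
polynomial in Theorem~\ref{Saito}b) is
$D=\prod_{H\in\A}\ell_H^{\,\mu_H}$. We will meet $\mu_H$ in another form. Put
\[
w=\tbinom nk-n\tbinom{n-1}{k-1},\qquad
z_H=n\tbinom{n-1-b_H}{k}+(1+\delta_H)\tbinom{n-1-b_H}{k-1}.
\]
Since $b_H=1$ when $\delta_H=1$, Pascal's rule gives
$m-z_H=a_{H,k}+(n-1)\binom{n-1}{k-1}$, as well as
$w=\binom{n-1}{k}-(n-1)\binom{n-1}{k-1}$. Hence
\begin{equation}\label{exponent}
\mu_H=w+e_H(m-z_H).
\end{equation}

\subsection*{Differential derivations}
Given dual bases $v_i$ of $V$ and $x_i$ of $V^*$, write $\del_i=1\ot v_i$ and
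$dx_i=1\ot x_i$. The Euler derivation $\theta_E=\sum_i x_i\del_i$ and the
element $d\theta_E=\sum_i dx_i\,\del_i$ are invariant under $\GL(V)$. Forms
multiply differential derivations by wedging in the factor $\wedge V^*$, and
$\deg$ refers to the degree in $S$. We regard $\eta\in S\ot M$ as an
alternating $S$-multilinear map that takes $k$ derivations to a derivation. The
rows of the matrix $\coef(\B)$ are the coordinates of the elements of $\B$ in an
$\FF$-basis of $M$. Up to $\doteq$, its determinant does not depend on that
basis.

\subsection*{Frames}
A \emph{frame} is a basis $\theta_1,\dots,\theta_n$ of $\F(S)\ot V$. Let
$\alpha_1,\dots,\alpha_n$ be the dual basis of $\F(S)\ot V^*$, which is
invariant whenever the $\theta_i$ are. For $I=\{i_1<\dots<i_k\}$, write
$\alpha_I=\alpha_{i_1}\wedge\dots\wedge\alpha_{i_k}$ and
$\theta_I=(\theta_{i_1},\dots,\theta_{i_k})$. The $\alpha_I\theta_j$ form a
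basis of $\F(S)\ot M$, and the coordinate of $\eta$ at $\alpha_I\theta_j$ is the
coordinate of $\eta(\theta_I)$ at $\theta_j$. If
$A=\coef(\theta_1,\dots,\theta_n)$, this basis has coefficient matrix
$(\wedge^kA^{-t})\ot A$. Thus
\begin{equation}\label{frame}
\det\coef\{\alpha_I\theta_j\}\doteq(\det A)^{w},
\qquad\text{and}\qquad
d\theta_E=\sum_{i=1}^n\alpha_i\theta_i ,
\end{equation}
the latter because both sides are the identity map.

\section{The Saito Criterion}\label{criterion}

\subsection*{Coordinates for one hyperplane}
Suppose first that $G=G_H\ne1$, and drop the subscripts $H$. Choose $s\in G$
whose determinant $\lambda$ has order $e$, taking $s=1$ if $e=1$. Then $s$ and
the transvections generate $G$. Choose root vectors $v_1,\dots,v_b$ of
transvections that form a basis of the transvection root space, extend them to
a basis $v_1,\dots,v_{n-1}$ of $H$, and add $v_n$ with $sv_n=\lambda v_n$ and
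$\ell_H(v_n)=1$. Thus $x_n=\ell_H$. Put
\[
Z=\{b+1,\dots,n-1\}.
\]
The $x_i$ with $i\in Z$ are invariant, and so is $x_n^e$. Invariance under $s$
shows that an invariant divisible by $x_n$ is divisible by $x_n^e$. A bar will
denote reduction modulo $x_n$. Note that $G$ acts trivially on
$\bar S=\FF[x_1,\dots,x_{n-1}]$.

For $i\le b$, let $K_i$ consist of the identity and the transvections in $G$
with root vector in $\FF v_i$. This is a group of order $q_i\geq2$. If $b=1$
and $q_1=2$, then $G$ has only one transvection. Conjugation by $s$ scales its
root vector by $\lambda^{-1}$, so $\lambda=1$. Hence
\begin{equation}\label{qone}
q_1>2\quad\text{if $b=1$ and $\delta=0$.}
\end{equation}
The following standard fact is all we need to know about $S^G$.

\begin{lemma}\label{restriction}
If $f\in S^G$, then $\bar f$ lies in
$R=\FF[x_1^{q_1},\dots,x_b^{q_b},x_{b+1},\dots,x_{n-1}]$.
\end{lemma}

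\begin{proof}
Fix $i\le b$. The group $K_i$ moves only the variable $x_i$, and the product
$\phi$ over the orbit of $x_i$ is $K_i$-invariant and monic of degree $q_i$ in
$x_i$. Write $f=\sum_jr_j\phi^j$, where each $r_j$ has degree less than $q_i$ in
$x_i$. By uniqueness, $r_j$ is $K_i$-invariant. As a polynomial in $x_i$, it
therefore takes the same value at $q_i$ distinct multiples of $x_n$, so it does
not involve $x_i$. Since $\bar\phi=x_i^{q_i}$, every exponent of $x_i$ in
$\bar f$ is a multiple of $q_i$.
\end{proof}

\subsection*{A basis for one hyperplane}
Let $\xi=\sum_{i\le b}x_i\del_i$ and consider the frame
\[
\theta_i=\del_i\quad(i<n),\qquad
\theta_n=\xi+x_n\del_n=\theta_E-\sum_{i\in Z}x_i\del_i .
\]
It is invariant, its determinant is $x_n$, and its dual basis is
\[
\alpha_i=dx_i-x_i\frac{dx_n}{x_n}\quad(i\le b),\qquad
\alpha_i=dx_i\quad(i\in Z),\qquad \alpha_n=\frac{dx_n}{x_n}.
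\]

\begin{proposition}\label{OneHyperplane}
If $G=G_H\neq1$, then $N=(S\ot M)^G$ has an $S^G$-basis whose coefficient
matrix has determinant $\doteq\ell_H^{\,\mu_H}$.
\end{proposition}

\begin{proof}
Let $L$ be the free $S^G$-module on the $\alpha_I\theta_j$ with $|I|=k$.

\smallskip\noindent
\emph{Step 1: $x_n^eL\subset N\subset L$.}
Each $\alpha_I$ has at most a simple pole because $dx_n\wedge dx_n=0$, and this
gives the first inclusion. An element of $(S\ot V)^G$ reduces modulo $x_n$ to an
element of $\bar S\ot V^G=\bar S\ot H$. So $x_n$ divides its
$\del_n$-coefficient, and it is an $S$-linear combination of the $\theta_j$. The
coefficients are unique, hence invariant. Applied to the derivations
$\eta(\theta_I)$ for $\eta\in N$, this gives the second inclusion.

\smallskip\noindent
\emph{Step 2: Elements without poles.}
Let $\PP$ be the set of elements in the first column below, where $I,J\subset Z$
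with $|I|=k$ and $|J|=k-1$, and $j\in[n]$.
\[
\begin{array}{l|l|l}
\text{element}&\text{leading term}&\\ \hline
\alpha_I\,\theta_j&\alpha_I\,\theta_j&\\
\alpha_J\,d\theta_E&\alpha_{J\cup\{n\}}\,\theta_n&\\
\alpha_J\,\eta_0&\alpha_{J\cup\{1\}}\,\theta_n&\text{only if }\delta=1
\end{array}
\]
Here $\eta_0=\alpha_1\theta_n+(x_1^2+x_1x_n)\,\alpha_n\theta_1$. When
$\delta=1$, the polynomial $x_1^2+x_1x_n$ is invariant and the polar terms
$\mp x_1^2\,(dx_n/x_n)\,\del_1$ of the two summands cancel. Thus $\PP\subset N$,
and $|\PP|=z$.

Let $\C$ consist of the $m-z$ elements $\alpha_I\theta_j$ of the basis of $L$
that are not leading terms. Each element in the last two rows is, up to sign,
its leading term plus terms not involving $\theta_n$ (see \eqref{frame}). Hence
$\PP\cup\C$ is again a basis of $L$, and the change of basis has determinant
$\pm1$. By \eqref{frame} and \eqref{exponent},
\[
\det\coef(\PP\cup x_n^e\C)\doteq x_n^{\,w+e(m-z)}=x_n^{\,\mu}.
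\]
We claim that $\PP\cup x_n^e\C$ is a basis of $N$. By Step 1, it suffices to
take $\eta\in N$ in the $S^G$-span of $\C$ and show that $x_n$, and hence
$x_n^e$, divides all its coordinates. For $k=0$, the set $\C$ is empty, so
assume $k\ge1$.

\smallskip\noindent
\emph{Step 3: Cancellation of poles.}
Fix $J\subset[n-1]$ with $|J|=k-1$. For $i\in[n]$, write
\[
\eta(\theta_J,\theta_i)=u_i+c_i\,\theta_n
\qquad\text{with }u_i\in S^G\ot H,\ c_i\in S^G .
\]
Since $\eta$ has polynomial coefficients, $\eta(\theta_J,x_n\del_n)$ vanishes
modulo $x_n$. But $x_n\del_n=\theta_n-\sum_{i\le b}x_i\theta_i$ and
$\bar\theta_n=\xi$, so
\begin{equation}\label{key}
\bar u_n+\bar c_n\,\xi-\sum_{i\le b}x_i\,\bar u_i
-\sum_{i\le b}\bar c_i\,x_i\,\xi=0 .
\end{equation}
By Lemma~\ref{restriction}, the $\bar c_i$ and the coefficients of the
$\bar u_i$ lie in $R$. We compare coefficients in the $R$-basis of $\bar S$
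formed by the monomials $x_1^{r_1}\cdots x_b^{r_b}$ with all $r_i<q_i$.

First, $\bar c_i=0$ for each $i\le b$. Indeed, if $\delta=0$, then $x_ix_j$ is a
basis monomial for some $j\le b$: take $j\ne i$ if $b>1$, and take $j=i$ if
$b=1$, using \eqref{qone}. The coefficient of $x_ix_j\del_j$ in \eqref{key} is
$-\bar c_i$. If $\delta=1$, then $i=b=1$ and $c_1=0$, since either $1\in J$ or
$\pm c_1$ is the coordinate of $\eta$ at a leading term.

The last sum in \eqref{key} thus disappears, and the coefficients of $1$ and of
$x_i$ give
\[
\bar u_n=0,\qquad \bar u_i=\bar c_n\,\del_i\quad(i\le b).
\]
If $J$ contains some $i\le b$, then $u_i=0$ because $\eta$ is alternating, so
$\bar c_n=0$. Otherwise $J\subset Z$, and $c_n=0$ because it is the coordinate
at a leading term. In both cases, $\bar u_i=0$ and $\bar c_i=0$ for $i\le b$ and
for $i=n$.

Every $k$-set $I\not\subset Z$ is $J\cup\{i\}$ for some such $J$ and $i$, and the
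coordinates with $I\subset Z$ are zero by the choice of $\eta$. So $x_n$ divides
every coordinate of $\eta$.
\end{proof}

\subsection*{From one hyperplane to all}
Now let $G\subset\GL(V)$ be an arbitrary finite group.

\begin{proposition}\label{gcd}
The greatest common divisor of the determinants
$\det\coef(\eta_1,\dots,\eta_m)$, taken over all
$\eta_1,\dots,\eta_m\in(S\ot M)^G$, is $D$.
\end{proposition}

\begin{proof}
Fix an irreducible $f\in S$. Put $\Gamma=G_H$ and $\mu=\mu_H$ if
$f\doteq\ell_H$ for some $H\in\A$, and put $\Gamma=1$ and $\mu=0$ otherwise.
Then $(S\ot M)^\Gamma$ has an $S^\Gamma$-basis $\B_0$ with
$\det\coef(\B_0)\doteq f^\mu$, by Proposition~\ref{OneHyperplane} or trivially.
Every $G$-invariant is a combination of $\B_0$, so $f^\mu$ divides all the
determinants. We must show that $f^{\mu+1}$ does not.

Adjoin indeterminates $T,t_1,\dots,t_n$ fixed by $G$, and let $y=\sum_it_ix_i$.
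If $g\ne1$ and $f$ divides $y-gy$, then $f$ is a linear form whose kernel $g$
fixes pointwise, so $g\in\Gamma$. Hence $\Pi=\prod_{g\in G\setminus\Gamma}(y-gy)$
is nonzero in the domain $(S/fS)[t_1,\dots,t_n]$. Choose a coefficient $h\in S$
of $\Pi$ that is not divisible by $f$. For $\eta\in\B_0$, the sum
\[
\sum_{\sigma\Gamma\in G/\Gamma}\ \sigma(\eta)
\prod_{g\in G\setminus\sigma\Gamma}(T-gy)
\]
is $G$-invariant, so it is a polynomial in $T,t_1,\dots,t_n$ with coefficients
in $(S\ot M)^G$. Setting $T=y$ kills each summand with $\sigma\notin\Gamma$ and
leaves $\Pi\,\eta$. Thus $h\eta$ lies in the $S$-span of $(S\ot M)^G$. By
multilinearity, $\det\coef(h\B_0)\doteq h^mf^\mu$ is an $S$-linear combination
of the determinants in question, and it is not divisible by $f^{\mu+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Saito}]
We use Proposition~\ref{gcd} throughout. If $\B$ is a basis, then
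$\det\coef(\B)$ divides all the determinants there and is one of them, so
$\det\coef(\B)\doteq D$.

Conversely, suppose $\det\coef(\B)\doteq D$. Then $\B$ is a basis of
$\F(S)\ot M$ over $\F(S)$. By Cramer's rule, each coordinate of an element of
$(S\ot M)^G$ in this basis is a multiple of $D$ divided by $\det\coef(\B)$, so
it lies in $S$. The coordinates are unique, hence invariant. Thus a) and b) are
equivalent.

Finally, if $\B$ is homogeneous, then $\det\coef(\B)$ is a multiple of $D$ that
is homogeneous of degree $\sum_{\eta\in\B}\deg\eta$. It is nonzero exactly when
$\B$ is independent over $\F(S)$. Thus b) and c) are equivalent.
\end{proof}

\section{Structure Theorem for Maximal Transvection Root Spaces}\label{maximal}

In this section, every transvection root space of $G$ is maximal.

\subsection*{A single orbit of hyperplanes}
A count modulo the characteristic replaces the appeal to Dickson's
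classification in \cite[Proposition 4.1]{HS}.

\begin{lemma}\label{OneOrbit}
Any two hyperplanes in $\A$ lie in the same $G$-orbit.
\end{lemma}

\begin{proof}
Let $H\ne H'$ lie in $\A$. By maximality, there are transvections $t\in G_H$ and
$t'\in G_{H'}$ with root vectors $u\notin H'$ and $u'\notin H$, respectively.
Both have order $p=\chr\FF$, and both permute the hyperplanes containing
$X=H\cap H'$. A hyperplane other than $H$ that is stable under $t$ must contain
$u$, and $X+\FF u=H$. So $H$ is the only fixed point of $t$ in this action, and
likewise $H'$ is the only fixed point of $t'$. The orbit of $H$ under
$\langle t,t'\rangle$ therefore has size $1$ modulo $p$. It must then contain a
fixed point of $t'$, namely $H'$.
\end{proof}

\noindent
Consequently, the $e_H$ have a common value $e$ (take $e=1$ if $\A$ is empty),
and $QQ_{\det}=Q^e$.

\subsection*{Dual $1$-forms and twisted products}
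Let $\theta_1,\dots,\theta_n$ be an $S^G$-basis of $(S\ot V)^G$. Its \emph{dual
$1$-forms} \cite[Proposition 5.3]{HS} are given by
\[
\omega_i(\theta)=Q_{\det}\,
\det\coef(\theta,\theta_1,\dots,\widehat{\theta_i},\dots,\theta_n)
\qquad\text{for }\theta\in S\ot V .
\]
Their \emph{twisted products} \cite{HartmannShepler} are
$\omega_\varnothing^\curlywedge=1$ and
$\omega_I^\curlywedge=\omega_I/Q^{e(|I|-1)}$ for $I\ne\varnothing$, where
$\omega_I$ is the ordinary wedge product.

\begin{proof}[Proof of Theorem~\ref{Structure}]
Theorem~\ref{Saito} with $k=0$ gives
$\det\coef(\theta_1,\dots,\theta_n)\doteq Q$. So the $\theta_i$ form an
invariant frame. In terms of its dual basis $\alpha_1,\dots,\alpha_n$, we have
$\omega_i\doteq Q^e\alpha_i$, and therefore
\[
\omega_I^\curlywedge\doteq Q^e\alpha_I\qquad\text{for }I\neq\varnothing .
\]
These forms are polynomial, since $\pm\alpha_I$ is the contraction of
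$\alpha_{[n]}\doteq Q^{-1}dx_1\wedge\dots\wedge dx_n$ with the $\theta_j$ for
$j\notin I$. They are also invariant. Indeed, the invariance of
$\theta_1\wedge\dots\wedge\theta_n$ means that $gQ=\det(g)^{-1}Q$ for $g\in G$,
and $\det(g)^e=1$ because $G$ is generated by reflections.

Now fix $k$. As $b_H=n-1$ and $\delta_H=0$, all the $z_H$ equal $z$, where $z$
is $n$, $1$, or $0$ according as $k=0$, $k=1$, or $k\ge2$. By \eqref{exponent},
$D=Q^{\,w+e(m-z)}$.

Up to scalars, the proposed basis elements in $S\ot M$ arise from the
$\alpha_I\theta_j$ as follows. For $k=0$, we change nothing. For $k=1$, we
replace $\alpha_r\theta_r$ by $d\theta_E=\sum_i\alpha_i\theta_i$, which preserves
the determinant, and multiply the other elements by $Q^e$. For $k\ge2$, we
multiply every element by $Q^e$. In each case, exactly $m-z$ elements acquire
the factor $Q^e$. By \eqref{frame}, the resulting determinant is
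$\doteq Q^{\,w+e(m-z)}=D$, and Theorem~\ref{Saito} shows that we have a basis.
\end{proof}

\end{document}
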